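# A midpoint proof of the streaming (ε, δ)-hull theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum, Braverman, Kumar, Lang and Yang proved that the extreme points of a point stream in $O_d\big(\frac{k}{\delta^2}\log\frac{k}{\gamma\delta}\big)$ random directions form an $(\varepsilon,\delta)$-hull with probability at least $1-\gamma$, provided the stream has an $\varepsilon$-hull of size $k$. Their proof uses John ellipsoids, the VC-dimension of unions of ellipsoids, and uniform convergence. We give a half-page proof that uses none of these. It rests on one fact: a linear function that is nonnegative at the midpoint of a segment is nonnegative at one of its ends. The proof also gives a better bound.

## 1. The theorem

Let $P\subset\mathbb R^d$ be a finite nonempty set, presented as a stream in an arbitrary fixed order, and let $\varepsilon\ge 0$. For a finite set $X$, write $\omega_v(X)=\max_{x\in X}x\cdot v$.

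- A set $T\subseteq P$ is an **$\varepsilon$-hull** if every point of $P$ is within Euclidean distance $\varepsilon$ of the convex hull of $T$. The least size of an $\varepsilon$-hull is $\mathrm{OPT}(P,\varepsilon)$.
- A set $S\subseteq P$ is an **$(\varepsilon,\delta)$-hull** if $\omega_v(P)-\omega_v(S)>\varepsilon$ for at most a $\delta$ fraction of the unit vectors $v$.

**The algorithm** is that of [1]. Draw $u_1,\dots,u_m$ independently and uniformly from the unit ball $B$. For each $i$, keep the point seen so far that has the largest inner product with $u_i$, preferring the earlier point in a tie. This takes one pass and stores at most $m$ points of $P$. If $p(u)$ denotes the first point of the stream that maximizes the inner product with $u$, the output is
$$S=\{p(u_1),\dots,p(u_m)\}.$$

> **Theorem 1.** Let $\gamma,\delta\in(0,1)$, and suppose $\mathrm{OPT}(P,\varepsilon)\le k$. If
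> $$m\ \ge\ 2^{d+2}\,\frac{k}{\delta}\,\ln\frac{2}{\gamma\delta},$$
> then $S$ is an $(\varepsilon,\delta)$-hull of $P$ with probability at least $1-\gamma$.

### Previous work

Blum, Braverman, Kumar, Lang and Yang [1, Theorem 6.14] proved the same conclusion, under the same hypotheses, with
$$m=\Theta\Big(d^{2d+2}\,\frac{k}{\delta^2}\log\frac{kd}{\gamma\delta}\Big)=\Theta_d\Big(\frac{k}{\delta^2}\log\frac{k}{\gamma\delta}\Big).$$
(As usual, logarithms in asymptotic bounds are taken to be at least 1.) This is the result introduced as the main theorem in Section 6 of [1], and it is that paper's only algorithmic result in general dimension. I know of no other proof of it. The lower bounds and planar algorithms of [1] are independent results and are not treated here.

Graham and Oberman [2] had earlier studied extreme points in random directions. Their bounds depend on the number of vertices of the exact hull, or on the sizes of its normal cones, rather than on $\mathrm{OPT}(P,\varepsilon)$.

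### What is new

The main contribution is the proof in Section 2. Theorem 1 holds for every $m$ above its threshold, so it implies the theorem of [1] in full. It also improves $d^{2d+2}$ to $2^{d+2}$ and $\delta^{-2}$ to $\delta^{-1}$, and it removes $k$ from the logarithm.

Section 4, which is not needed for Theorem 1, gives two further consequences of the same idea. The first is the optimal dependence on $k$ and $\delta$ for this algorithm. The second is a bound that is subexponential in $d$.

## 2. The proof

Let $\mu$ be Lebesgue measure on $\mathbb R^d$, scaled so that $\mu(B)=1$. Since $P$ is finite, all sets below are Borel. Say that a point $s\in P$ **serves** a vector $v$ if
$$s\cdot v\ \ge\ \omega_v(P)-\varepsilon|v|.$$
This depends only on the direction of $v$. So we must show that, with probability at least $1-\gamma$, the vectors of $B$ served by no point of $S$ have measure at most $\delta$.

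Fix an $\varepsilon$-hull $T$ with $|T|\le k$. Every $v$ is served by some $t\in T$. Indeed, $p(v)$ is within $\varepsilon$ of a point $z$ in the convex hull of $T$, and so $\omega_v(T)\ge z\cdot v\ge\omega_v(P)-\varepsilon|v|$.

Define
$$G(v)=\{u\in B:\ p(u)\text{ serves }v\}.$$
Given $\eta>0$, call $v\in B$ **hard** if $\mu(G(v))\le\eta$, and **easy** otherwise.

> **Lemma 2.** The hard vectors have measure at most $2^{d+1}k\eta$.

*Proof.* Fix $t\in T$, and let $A$ be the set of hard vectors served by $t$. It suffices to show that $\mu(A)\le 2^{d+1}\eta$.

Let $x,y\in A$ and $s=p\big(\frac{x+y}2\big)$. Since $t\in P$, we have $(s-t)\cdot\frac{x+y}{2}\ge0$. Hence $s\cdot x\ge t\cdot x$ or $s\cdot y\ge t\cdot y$. As $t$ serves both $x$ and $y$, the point $s$ serves at least one of them. So the midpoint $\frac{x+y}2\in B$ lies in $G(x)$ or in $G(y)$, that is,
$$y\in 2G(x)-x\qquad\text{or}\qquad x\in 2G(y)-y .$$
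These two conditions are symmetric and cover $A\times A$. Therefore
$$\mu(A)^2\ \le\ 2\int_A\mu\big(2G(x)-x\big)\,d\mu(x)\ \le\ 2\cdot2^d\eta\,\mu(A).\qquad\blacksquare$$

*Proof of Theorem 1.* Take $\eta=\delta/(2^{d+2}k)$. By Lemma 2, the hard vectors have measure at most $\delta/2$.

An easy vector $v$ is unserved by $S$ only if all the $u_i$ miss $G(v)$. This has probability at most $(1-\eta)^m\le e^{-\eta m}\le\gamma\delta/2$. So the unserved easy vectors have expected measure at most $\gamma\delta/2$. By Markov's inequality, their measure is at most $\delta/2$ with probability at least $1-\gamma$. In that case the unserved vectors, hard and easy together, have measure at most $\delta$. $\blacksquare$

## 3. Comparison with the original proof

The proof in [1] has five steps.

1. It divides $B$ into the normal cones of $T$ (Lemmas 6.8–6.10).
2. In each cone, it encloses the unserved vectors in a convex set that contains no sampled direction (Lemma 6.12).
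3. It inscribes in each such set an ellipsoid with at least $d^{-d}$ of its volume. This is a consequence of John's theorem.
4. It bounds the VC-dimension of unions of $k$ ellipsoids, using an external bound for single ellipsoids (Lemma 6.13).
5. It applies the Vapnik–Chervonenkis uniform convergence theorem (Lemmas 6.11 and C.1).

The convex sets in step 2 depend on the sample. That is why the argument needs a bound that holds uniformly over a family of sets, which steps 3–5 supply. Using the $\varepsilon$-net theorem [3] in step 5 would improve the dependence on $\delta$, but would keep all of this machinery.

In Section 2, the hard vectors are defined before any sample is drawn, so no uniform bound is needed. The set $A$ need not even be convex. The only tools are the scaling of volume, Fubini's theorem and Markov's inequality.

Counting pairs of points by their midpoints, at the cost of a factor $2^d$, is a classical device in convexity. I know it from the averaging proof that every convex body has a centrally symmetric convex subset with at least $2^{-d}$ of its volume (Stein [4]). That result is not used here.

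## 4. Two refinements

We keep the algorithm, the notation of Section 2, and the assumptions $\gamma,\delta\in(0,1)$ and $\mathrm{OPT}(P,\varepsilon)\le k$.

### 4.1 The sharp dependence on k and δ

Let $\mathrm{err}(S)$ be the measure of the set of vectors in $B$ that no point of $S$ serves.

> **Corollary 3.** For every $m\ge1$,
> $$\mathbb E\,\mathrm{err}(S)\le \frac{2^{d+1}k}{m+1}.$$
> Consequently, the conclusion of Theorem 1 holds whenever $m\ge\lceil 2^{d+2}k/\delta\rceil\cdot\lceil\log_2(1/\gamma)\rceil$.

*Proof.* Write $q(v)=\mu(G(v))$. The vector $v$ is unserved with probability
$$(1-q(v))^m=\int_{q(v)}^1m(1-\eta)^{m-1}\,d\eta .$$
Integrating over $v\in B$ and applying Lemma 2 for each $\eta$ gives
$$\mathbb E\,\mathrm{err}(S)\le\int_0^1m(1-\eta)^{m-1}\cdot2^{d+1}k\eta\,d\eta=\frac{2^{d+1}k}{m+1}.$$
By Markov's inequality, a batch of $\lceil 2^{d+2}k/\delta\rceil$ directions fails to give an $(\varepsilon,\delta)$-hull with probability at most $1/2$. The union of $\lceil\log_2(1/\gamma)\rceil$ independent batches fails only if every batch does, which has probability at most $\gamma$. $\blacksquare$

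**Sharpness.** For $d\ge2$, this algorithm needs $\Omega(k/\delta)$ directions. Let $k\ge4$ be an integer, $\delta<1/8$ and $\varepsilon=0$. Let $P$ be the vertex set of a planar convex $k$-gon in which $k-3$ "flat" vertices have exterior angle $8\pi\delta/(k-3)$ and the other three exterior angles are equal. Such a polygon can be circumscribed about a circle.

Each flat vertex is the unique maximizer for a $4\delta/(k-3)$ fraction of directions. If $m\le(k-3)/(16\delta)$, the expected number of flat vertices in $S$ is at most $4\delta m\le(k-3)/4$. So with probability at least $1/2$, at least half of them are missed, and then $\mathrm{err}(S)\ge2\delta$.

### 4.2 Subexponential dependence on the dimension

Section 7 of [1] asks whether the exponential dependence on $d$ can be removed. Averaging more than two vectors in Lemma 2 makes it subexponential.

> **Theorem 4.** Let $L=\ln(2k/\delta)$. The conclusion of Theorem 1 holds whenever
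> $$m\ \ge\ e^{12\sqrt{dL}}\cdot\frac{4k}{\delta}\,\ln\frac2{\gamma\delta}.$$

For fixed $\gamma$, this bound is $2^{o(d)}$ whenever $k/\delta=2^{o(d)}$. I do not obtain a bound polynomial in $d$.

*Proof.* If $d\le L$, then $2^d\le e^{\sqrt{dL}}$ and Theorem 1 applies. So assume $d>L$, and set
$$R=\sqrt{dL},\qquad \eta=e^{-12R},\qquad n=\big\lceil\sqrt{d/L}\,\big\rceil\ge2 .$$
Fix $t\in T$, let $A$ be the set of hard vectors served by $t$, and put $\alpha=\mu(A)$. We show that $\alpha\le e^{-L}=\delta/(2k)$. The hard vectors then have measure at most $\delta/2$. Since $e^{-\eta m}\le\gamma\delta/2$, the second paragraph of the proof of Theorem 1 finishes the argument.

Membership in $A$ and in $G(v)$ depends only on direction, and $G(v)$ depends only on the direction of $v$. So we may extend these sets to cones in $\mathbb R^d$ and measure them with the standard Gaussian measure $\nu$. Then $\nu(A)=\alpha$, and $\nu(G(x))\le\eta$ for every $x\in A$.

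Let $x_0,\dots,x_n$ be independent standard Gaussian vectors, and let $u=(x_0+\dots+x_n)/\sqrt n$. Since $(p(u)-t)\cdot u\ge0$, we have $p(u)\cdot x_i\ge t\cdot x_i$ for some $i$. If all of $x_0,\dots,x_n$ lie in $A$, then $p(u)$ serves this $x_i$. By symmetry,
$$\alpha^{n+1}\le(n+1)\Pr\big[x_0\in A,\ u\in G(x_0)\big].\tag{1}$$

Condition on $x_0=x\in A$, and put $b=x/\sqrt n$. Then $u$ is a standard Gaussian vector shifted by $b$. Its density with respect to $\nu$ is $f(z)=e^{b\cdot z-|b|^2/2}$, and $\int f^2\,d\nu=e^{|b|^2}$. The standard Cauchy–Schwarz estimate for a change of measure gives
$$\Pr\big[u\in G(x)\mid x_0=x\big]=\int_{G(x)}f\,d\nu\le\sqrt\eta\;e^{|x|^2/(2n)}.$$
Also $\mathbb E\,e^{|x_0|^2/(2n)}=(1-1/n)^{-d/2}\le e^{d/n}$, because $n\ge2$. So (1) yields
$$\alpha^{n+1}\le(n+1)\,e^{d/n}\sqrt\eta .$$

Finally, $\sqrt{d/L}\le n\le2\sqrt{d/L}$ and $L>\ln2$. Hence
$$n+1\le2^n\le e^{nL}\le e^{2R},\qquad d/n\le R,\qquad (n+1)L\le3R .$$
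Therefore $\alpha^{n+1}\le e^{2R+R-6R}=e^{-3R}\le e^{-(n+1)L}$, and so $\alpha\le e^{-L}$. $\blacksquare$
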